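\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\sph}{S^{n-1}}
\DeclareMathOperator{\dive}{div}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]

\begin{document}
\title[Optimal concavity of potentials: an elementary proof]
{An elementary proof that optimal concavity of the potential characterizes balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Capacitary potential, power concave functions, Gauss map, overdetermined problems}
\subjclass[2020]{35N25, 35J92, 31B15, 52A20}

\begin{abstract}
A theorem of Salani says that, for $1<p<n$, balls are the only bounded convex
domains of $\rn$ whose $p$-capacitary potential $u$ makes $u^{(1-p)/(n-p)}$
convex. We give a short proof which uses only the weak comparison principle,
the divergence theorem and the Gauss map of a level set.
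\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq 2$, $p\in(1,n)$, and let $\Omega\subset\rn$ be a bounded convex
domain, with no assumption on the smoothness of its boundary. The
\emph{$p$-capacitary potential} of $\Omega$ is the solution $u$ of
\begin{equation}\label{pb}
\begin{cases}
\dive(|Du|^{p-2}Du)=0 & \text{in }\rn\setminus\overline\Omega,\\
u=1 & \text{in }\overline\Omega,\\
u(x)\to0 & \text{as }|x|\to\infty.
\end{cases}
\end{equation}
This is a classical solution \cite{Lewis}: $u$ is continuous in $\rn$, and in
$\rn\setminus\overline\Omega$ it is smooth, with $0<u<1$ and $Du\neq0$.

Throughout the paper we set
\[
q=\frac{n-p}{p-1},\qquad v=u^{-1/q},
\]
and $u$ is called \emph{$(-1/q)$-concave} when $v$ is convex in $\rn$. This
happens for the ball of center $x_0$ and radius $R$, where
$v(x)=\max\{1,|x-x_0|/R\}$. Salani discovered that it happens for no other
domain.

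\begin{theorem}[Salani \cite{Salani}]\label{mainthm}
Let $1<p<n$ and let $\Omega\subset\rn$ be a bounded convex domain whose
$p$-capacitary potential is $(-1/q)$-concave. Then $\Omega$ is a ball.
\end{theorem}

The proof in \cite{Salani} rests on the Brunn--Minkowski inequality for
$p$-capacity and on the characterization of its equality case
\cite{Borell,CJL,CoSa}, which show that the level sets of $u$ are homothetic.
A second symmetry theorem, obtained from the asymptotic formula for $u$ and
analytic continuation, then turns homothetic level sets into balls. The
anisotropic version in \cite{BCS} follows the same scheme.

The purpose of this note is to prove Theorem \ref{mainthm} without any of these
results. The ingredients are three elementary facts:
\begin{itemize}
\item[-] the weak comparison principle;
\item[-] the equation itself, read on the level sets of $v$, see \eqref{H} and
\eqref{flux};
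\item[-] the surjectivity of the Gauss map, see \eqref{gauss}.
\end{itemize}
The first one is used only to obtain the following gradient bound.

\begin{theorem}\label{secondthm}
If $v$ is convex, there is a number $L\in(0,\infty)$ such that
\[
\lim_{|x|\to\infty}\frac{v(x)}{|x|}=L
\qquad\text{and}\qquad
|Dv|\leq L\quad\text{in }\rn\setminus\overline\Omega.
\]
\end{theorem}

Given this, the idea is as follows. Convexity bounds the Gauss curvature of a
level set of $v$ by the normal component of a divergence-free field. The flux of
this field, estimated at infinity, is at most the area of the unit sphere, while
the total Gauss curvature is at least that much. So the bound is an equality, and
the level set is a sphere.
\medskip

The individual devices are not new. Bounding the Gauss curvature by the mean
curvature and integrating is the classical proof of the Willmore inequality
\cite{Willmore}. The reflection argument of Section 3 is Alexandrov's, in a form
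familiar from the porous medium equation \cite{AC}. The limit in Theorem
\ref{secondthm} is known to exist even when $v$ is not convex \cite{KV,CoSa}, but
convexity allows us to prove it in a few lines.

The closest works in spirit are \cite{AM} (for $p=2$) and \cite{FMP}, where the
mean curvature of the level sets is compared with $|D\log u|$ and the Willmore
inequality is obtained as a consequence. In fact, Theorem \ref{mainthm} can also
be deduced from \eqref{H} and the monotonicity and rigidity theorem
\cite[Theorem 1.1]{FMP}, which is proved through a conformal change of metric
and a much longer computation; no monotonicity formula is needed here. Finally,
the Gauss map, the conservation of the flux and the arithmetic--geometric mean
inequality are used in \cite{Jin} to estimate $p$-capacity in terms of Gauss
curvature. An equality case is settled there as it is here, by showing that the
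level sets are umbilical and letting them shrink to $\partial\Omega$.
\medskip

Section 2 fixes the notation and presents the three ingredients, with proofs.
Theorem \ref{secondthm} is proved in Section 3 and Theorem \ref{mainthm} in
Section 4.

\section{Preliminaries}

\subsection{Basic notation}
We write $B(x,r)$ for the open ball of center $x$ and radius $r$, and
$B_r=B(0,r)$. Integrals over hypersurfaces are taken with respect to surface
measure, and $|\sph|$ is the area of the unit sphere.

The function $v$ equals $1$ in $\overline\Omega$ and tends to $+\infty$ at
infinity; outside $\overline\Omega$ it is smooth, with $v>1$ and $Dv\ne0$. Hence,
for $t>1$, the set
\[
K_t=\{x\in\rn:\ v(x)\leq t\}
\]
is compact, with smooth boundary $\Sigma_t=\{v=t\}$ and outer unit normal
$\nu=Dv/|Dv|$. The principal curvatures $\kappa_1,\dots,\kappa_{n-1}$ of
$\Sigma_t$ are the eigenvalues of the (self-adjoint) differential of the Gauss map
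$\nu:\Sigma_t\to\sph$, and
\[
H=\kappa_1+\dots+\kappa_{n-1}=\dive\nu .
\]

\subsection{Ingredient 1: the weak comparison principle}
Let $G\subset\rn$ be open and let $w_1,w_2\in C(\overline G)\cap C^1(G)$ be
$p$-harmonic in $G$, that is, solutions of the differential equation in
\eqref{pb}. \emph{If both functions tend to $0$ at infinity and $w_1\leq w_2$ on
$\partial G$, then $w_1\leq w_2$ in $G$.}

Indeed, for $\varepsilon>0$ the function $\varphi=(w_1-w_2-\varepsilon)^+$ has
compact support in $G$. Testing both equations with it gives
\[
\int_{\{\varphi>0\}}\big\langle |Dw_1|^{p-2}Dw_1-|Dw_2|^{p-2}Dw_2,\
Dw_1-Dw_2\big\rangle\,dx=0 .
\]
Since $\xi\mapsto|\xi|^{p-2}\xi$ is strictly monotone, $D\varphi=0$ almost
everywhere, and so $\varphi=0$.

\subsection{Ingredient 2: the equation on the level sets of $v$}
Since $Du=-q\,v^{-q-1}Dv$ and $(q+1)(p-1)=n-1$, the equation in \eqref{pb} says
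that the field
\[
X=v^{1-n}|Dv|^{p-1}\,\nu=-q^{1-p}|Du|^{p-2}Du
\]
is divergence-free in $\rn\setminus\overline\Omega$. We use this in two ways.
First, $X=|X|\nu$, so that $H=-\langle D\log|X|,\nu\rangle$, that is
\begin{equation}\label{H}
H=(n-1)\frac{|Dv|}{v}-(p-1)\frac{\langle D^2v\,\nu,\nu\rangle}{|Dv|}.
\end{equation}
Second, if $t>1$ and $K_t\subset B_r$, the divergence theorem in
$B_r\setminus K_t$ gives
\begin{equation}\label{flux}
\int_{\Sigma_t}|X|=\int_{\partial B_r}\Big\langle X,\frac xr\Big\rangle
\leq\int_{\partial B_r}|X| .
\end{equation}

\subsection{Ingredient 3: the total curvature of a convex level set}
If $t>1$ and $K_t$ is convex, then $\Sigma_t$ is connected, all the $\kappa_i$
are nonnegative, and
\begin{equation}\label{gauss}
|\sph|\leq\int_{\Sigma_t}\kappa_1\cdots\kappa_{n-1}.
\end{equation}
This follows from the area formula. The integrand is the Jacobian of the Gauss
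map, and this map is onto, because each $\theta\in\sph$ is the outer normal at a
point of $K_t$ where $\langle\cdot,\theta\rangle$ is maximal.

\section{Proof of Theorem \ref{secondthm}}

The statement is invariant under translations, so we may assume
$B_a\subset\Omega$ and $\overline\Omega\subset B_b$ for some $a,b>0$. We claim
that
\begin{equation}\label{reflection}
v(y)\leq v(x)\qquad\text{whenever }|x|\geq|y|+2b .
\end{equation}
Let $P$ be the open half-space of the points closer to $y$ than to $x$, and let
$z\mapsto z^*$ be the reflection in $\partial P$. The origin lies in $P$, and its
distance from $\partial P$ is
\[
\frac{|x|^2-|y|^2}{2|x-y|}\geq\frac{|x|-|y|}{2}\geq b .
\]
Hence $\overline\Omega\subset P$, and the function $z\mapsto u(z^*)$ is
$p$-harmonic in $P$. It agrees with $u$ on $\partial P$, and it is at most $1=u$
in $\overline\Omega$. By comparison in $P\setminus\overline\Omega$ we get
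$u(z^*)\leq u(z)$ for every $z\in P$. The choice $z=y$ gives $u(x)\leq u(y)$,
which is \eqref{reflection}.

Now fix a unit vector $e$ and set $f(r)=v(re)$. As $f$ is convex and tends to
$+\infty$, the ratio $f(r)/r$ has a limit $L\in(0,+\infty]$ as $r\to+\infty$.
Comparison with the $p$-harmonic function $(a/|x|)^q$ gives $v(x)\leq|x|/a$
outside $\overline\Omega$, so $L$ is finite. By \eqref{reflection},
\[
f(|x|-2b)\leq v(x)\leq f(|x|+2b)\qquad\text{for }|x|\geq2b,
\]
and therefore $v(x)/|x|\to L$ as $|x|\to\infty$.

Finally, for $x\notin\overline\Omega$ and $r>0$, convexity gives
\[
v(x)+r\,|Dv(x)|\leq v\big(x+r\nu(x)\big).
\]
Dividing by $r$ and letting $r\to\infty$, we obtain $|Dv(x)|\leq L$. \qed

\section{Proof of Theorem \ref{mainthm}}

Assume that $v$ is convex, let $L$ be given by Theorem \ref{secondthm}, and fix
$t>1$. At every point of $\Sigma_t$ we have
\begin{equation}\label{chain}
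\kappa_1\cdots\kappa_{n-1}
\leq\Big(\frac{H}{n-1}\Big)^{n-1}
\leq\Big(\frac{|Dv|}{t}\Big)^{n-1}
\leq L^{n-p}\,|X| .
\end{equation}
The first inequality is the arithmetic--geometric mean inequality for the numbers
$\kappa_i\geq0$. The second follows from \eqref{H} and $D^2v\geq0$, and the third
from $|Dv|\leq L$ and $p<n$.

On the other hand, by \eqref{flux} and Theorem \ref{secondthm},
\[
\int_{\Sigma_t}L^{n-p}|X|
\leq\int_{\partial B_r}L^{n-p}|X|
\leq\int_{\partial B_r}\Big(\frac Lv\Big)^{n-1}
\longrightarrow|\sph|\qquad\text{as }r\to\infty .
\]
Thus the last term of \eqref{chain} has integral at most $|\sph|$, while by
\eqref{gauss} the first term has integral at least $|\sph|$. All the terms are
continuous, so the three inequalities in \eqref{chain} are equalities everywhere
on $\Sigma_t$. Read from right to left, they give
\[
|Dv|=L,\qquad H=(n-1)\frac Lt,\qquad \kappa_1=\dots=\kappa_{n-1}=\frac Lt .
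\]
The map $x\mapsto x-(t/L)\nu(x)$ then has zero differential on the connected
hypersurface $\Sigma_t$, so it is a constant $c_t$. As $\nu$ is onto, $\Sigma_t$
is the sphere of center $c_t$ and radius $t/L$, and $K_t=\overline{B(c_t,t/L)}$.

This holds for every $t>1$. As $t\downarrow1$ the closed balls $K_t$ decrease to
$\overline\Omega$, which is therefore a closed ball of radius $1/L$. Being open
and convex, $\Omega$ is the interior of its closure, so it is a ball. \qed

\end{document}
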